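# A short proof of the Imrich–Smith–Tucker–Watkins theorem on 2-distinguishability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imrich, Smith, Tucker and Watkins proved that an infinite, closed, subdegree-finite permutation group of countable degree and of order less than $2^{\aleph_0}$ has infinite motion and is 2-distinguishable. Earlier proofs establish a separation lemma, deduce infinite motion, and then use the motion to construct a colouring. We replace these three steps by one extremal argument, which shows that every finite set lies in a finite set with trivial setwise stabilizer. Both conclusions follow at once. The complete proof takes less than a page and quotes no other result. In a separate section we determine the least size of a set with trivial stabilizer.

## 1. The theorem

Let $A\le\operatorname{Sym}(X)$. We write $A_x$ for the stabilizer of a point $x$, and $\operatorname{Stab}(S)=\{g\in A:gS=S\}$ for the setwise stabilizer of $S\subseteq X$.

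- A set $Y\subseteq X$ is a *base* if only the identity fixes it pointwise. An element of $A$ is determined by its values on a base. Supersets and translates $gY$ $(g\in A)$ of a base are bases.
- A set $S$ is *distinguishing* if $\operatorname{Stab}(S)=1$. The *distinguishing number* $D(A,X)$ is the least number of colours in a colouring of $X$ preserved only by the identity.
- $A$ has *infinite motion* if every nonidentity element moves infinitely many points.
- $A$ is *subdegree-finite* if all orbits of all point stabilizers are finite.
- $A$ is *closed* if it contains every permutation of $X$ that agrees on each finite set with some element of $A$.

**Theorem 1** ([7, Theorem 3.6]). *Let $X$ be countably infinite, and let $A\le\operatorname{Sym}(X)$ be closed, with $\aleph_0\le|A|<2^{\aleph_0}$.*

*(i) $A$ has a finite base, $|A|=\aleph_0$, and $D(A,X)$ is finite.*

*(ii) If $A$ is subdegree-finite, then $A$ has infinite motion and $D(A,X)=2$.*

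The Continuum Hypothesis is not assumed.

The automorphism group of a graph is closed, since adjacency is checked on pairs. If the graph is connected and locally finite, the group is also subdegree-finite, since a vertex stabilizer preserves the finite spheres about that vertex. So Theorem 1 contains the best-known consequence of [7]: every connected, locally finite graph with countably infinite automorphism group is 2-distinguishable.

## 2. Earlier proofs and what is new

**Part (i).** The existence of a finite base is due to Kueker [8], Reyes [11] and Evans [4], and for locally finite graphs to Halin [5]. The proof in [7] quotes Evans's theorem. Imrich and Smith [6, Theorem 2] give an elementary proof using infinite products of automorphisms. We include the classical binary-tree argument so that nothing is hidden in a citation. Phrasing it with finite partial maps avoids both infinite products and coset spaces. We claim no new idea for this part.

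**Part (ii).** The earlier proofs known to us all have three stages.

1. *Separation.* Any finite set can be moved off any other. In [7, Lemma 2.1] and [6, Lemma 3] this is proved from an infinite orbit by passing to subsequences.
2. *Infinite motion.* By separation, an element of finite support has a conjugate that fixes a base pointwise.
3. *Colouring.* Infinite motion is used to break the nonidentity elements.

For the third stage, [7, Lemma 3.3] uses an infinite recursion over the elements of $A$. Lehner [9, Theorem 5.5] uses a random colouring. Imrich and Smith [6, Lemma 5 and Theorem 3], extending work of Boutin and Imrich [2], shrink the stabilizer of a finite set by adjoining points supplied by infinite motion. This gives a finite distinguishing set.

The recent list-colouring generalization by Lei, Wang and Zhao [10, Section 4] follows the same three stages. Babai's proof of the Infinite Motion Conjecture [1] is a much deeper result about the third stage.

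**What is new.** We prove the following statement directly, without any of these stages.

> $(*)$ Every finite subset of $X$ is contained in a finite distinguishing set.

The device of adjoining one point to a finite set is that of [6, Lemma 5], where it depends on four earlier lemmas and yields $(*)$ for graphs. The simplification comes from two observations.

- The adjoined points can all be taken from a single translate of the set itself. To find this translate we need only one group element outside an explicit finite set. No prior knowledge of motion is required.
- Infinite motion *follows* from $(*)$, because a permutation stabilizes every set containing its support.

So the proof of (ii) needs no separation lemma, motion lemma, infinite recursion or probability. It still gives a finite distinguishing set, which is more than Theorem 1 asks for.

Section 4 also replaces the upper bound of [2, 6] on the size of such a set by a sharp one. That section is not used in the proof of Theorem 1.

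## 3. Proof of Theorem 1

### Part (i)

Take $X=\{0,1,2,\dots\}$, and call the restriction of an element of $A$ to a finite set a *piece*.

Suppose that $A$ has no finite base. Then every piece $a|_Y$ extends to two different elements of $A$, namely $a$ and $ab$, where $b\ne1$ fixes $Y$ pointwise. Given $n\in X$, restrict these two elements to a large enough finite set. This gives two pieces that extend $a|_Y$, disagree at some point, and both have $n$ in their domain and in their range.

Start with the empty piece and split repeatedly in this way, using the point $n$ at level $n$. Along each branch of the resulting binary tree, the union of the pieces is a permutation of $X$. It lies in $A$ because $A$ is closed. Different branches give different permutations, so $|A|\ge2^{\aleph_0}$, a contradiction.

Hence $A$ has a finite base $Y$. There are only countably many maps $Y\to X$, so $|A|=\aleph_0$. Giving each point of $Y$ its own colour, and all other points one further colour, shows that $D(A,X)\le|Y|+1$.

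### Part (ii)

Each $A_x$ is finite, because its elements are determined by their values on $Y$ and its orbits are finite. So for every finite nonempty $S\subseteq X$ the set
$$M(S)=\{g\in A: gS\cap S\neq\emptyset\}$$
is finite, being a union of at most $|S|^2$ cosets of point stabilizers. It contains $\operatorname{Stab}(S)$.

We prove $(*)$. Let $F\subseteq X$ be finite. Enlarging $F$, we may assume that it is a base with at least two points. Among the finite sets $S\supseteq F$, choose one for which $H=\operatorname{Stab}(S)$ has least order.

Put $M=M(S)$. Since $A$ is infinite, some $h\in A$ lies outside the finite set $MM=\{gg':g,g'\in M\}$. For $g\in M$ we then have $g^{-1}h\notin M$, that is,
$$hS\cap gS=\emptyset\qquad\text{for all } g\in M. \tag{1}$$
In particular, $hS$ is disjoint from $S$.

Let $x\in hS$ and $g\in\operatorname{Stab}(S\cup\{x\})$. The set $gS\subseteq S\cup\{x\}$ has at least two points, so it meets $S$. Thus $g\in M$, and (1) gives $x\notin gS$. Therefore $gS=S$ and $gx=x$. We have shown that
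$$\operatorname{Stab}(S\cup\{x\})\subseteq H\cap A_x .$$
By the minimality of $|H|$, the whole of $H$ fixes $x$. So $H$ fixes the base $hS$ pointwise, and $H=1$. This proves $(*)$.

Colouring a distinguishing set black and its complement white gives $D(A,X)=2$, since $A\ne1$. Finally, suppose that $a\in A$ moves only finitely many points. By $(*)$ they lie in a distinguishing set. This set is stabilized by $a$, so $a=1$. Hence $A$ has infinite motion. $\blacksquare$

## 4. A supplement: the least size of a distinguishing set

Let $A$ be an infinite, subdegree-finite permutation group with a finite base. These are the only properties used in the proof of (ii). Let $b$ be the least size of a base, and let $\rho$ be the least size of a distinguishing set. For graphs these are the *determining number* and the *distinguishing cost*.

Every distinguishing set is a base, so $\rho\ge b$. Boutin and Imrich [2] proved $\rho<3b$ for connected, locally finite graphs. Using the bound of Cameron, Solomon and Turull [3] on subgroup chains, Imrich and Smith [6, Theorem 3] proved
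$$\rho\le\lceil 5b/2\rceil-s(b)-1$$
for graphs whose automorphism group satisfies the hypotheses above. Here $s(b)$ is the number of ones in the binary expansion of $b$. Exchanging a point, instead of adjoining one, gives a sharp result, which appears to be new.

**Theorem 2.** *If $b\neq2$, then $\rho=b$. If $b=2$, then $\rho\in\{2,3\}$, and both values occur for connected, locally finite graphs.*

**Lemma 3.** *For each $x\in X$ there is an infinite set $Z\subseteq X$ such that every $g\in A$ that moves $x$ fixes only finitely many points of $Z$.*

*Proof.* As in Section 3, $A_x$ is finite. Among the infinite subgroups of $A$, choose one, $C$, that centralizes as many elements of $A_x$ as possible. The orbit $Z=Cx$ is infinite.

Suppose that $g$ fixes infinitely many points of $Z$. Then $c^{-1}gc\in A_x$ for infinitely many $c\in C$. So there are $u\in A_x$ and an infinite set $E\subseteq C$ with $g=cuc^{-1}$ for all $c\in E$. For $c,c'\in E$, the element $c^{-1}c'$ commutes with $u$. Hence the centralizer of $u$ in $C$ is infinite, and the choice of $C$ forces $C$ itself to centralize $u$. Thus $g=u$, and $g$ fixes $x$. $\blacksquare$

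*Proof of Theorem 2.* A base of size one is distinguishing. It therefore suffices to find a distinguishing set of size $k=\max\{b,3\}$.

Among the bases of size $k$, choose $B$ with $|\operatorname{Stab}(B)|$ least. Suppose that $\operatorname{Stab}(B)\neq1$. Since $B$ is a base, this group moves some $x\in B$. Put $S=B\setminus\{x\}$ and $M=M(S)$. As $M$ is finite, Lemma 3 provides a point
$$z\notin\bigcup_{g\in M}gS$$
that is moved by every element of $M$ that moves $x$. The set $B'=S\cup\{z\}$ has size $k$.

Let $g\in\operatorname{Stab}(B')$. Since $|S|\ge2$, we have $g\in M$, and so $z\notin gS$. Hence $gS=S$ and $gz=z$. By the choice of $z$, also $gx=x$.

It follows that an element fixing $B'$ pointwise fixes $B$ pointwise, so $B'$ is a base. It also follows that
$$\operatorname{Stab}(B')\subseteq\operatorname{Stab}(B)\cap A_x\subsetneq\operatorname{Stab}(B).$$
This contradicts the choice of $B$. So $B$ is distinguishing.

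For the examples, the double ray on $\mathbb Z$ has $b=2$ and $\rho=3$, since any two vertices are exchanged by a reflection. Attaching one leaf to each vertex gives a graph with $b=\rho=2$. Indeed, each vertex is still fixed by a reflection, while the vertex $0$ and the leaf at $1$ form a distinguishing set. $\blacksquare$

## References

Result numbers in [6], [7] and [9] refer to the arXiv versions.

1. L. Babai, Asymmetric coloring of locally finite graphs and profinite groups: Tucker's Conjecture confirmed, *J. Algebra* 607 (2022), 64–106.
2. D. Boutin and W. Imrich, Infinite graphs with finite 2-distinguishing cost, *Electron. J. Combin.* 21(4) (2014), P4.52.
3. P. J. Cameron, R. Solomon and A. Turull, Chains of subgroups in symmetric groups, *J. Algebra* 127 (1989), 340–352.
4. D. M. Evans, A note on automorphism groups of countably infinite structures, *Arch. Math.* 49 (1987), 479–483.
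5. R. Halin, Automorphisms and endomorphisms of infinite locally finite graphs, *Abh. Math. Sem. Univ. Hamburg* 39 (1973), 251–283.
6. W. Imrich and S. M. Smith, On a theorem of Halin, arXiv:1511.04395 (2015).
7. W. Imrich, S. M. Smith, T. W. Tucker and M. E. Watkins, Infinite motion and 2-distinguishability of graphs and groups, *J. Algebraic Combin.* 41 (2015), 109–122; arXiv:1304.6436.
8. D. W. Kueker, Definability, automorphisms, and infinitary languages, in *The Syntax and Semantics of Infinitary Languages*, Lecture Notes in Math. 72, Springer, 1968.
9. F. Lehner, Random colorings and automorphism breaking in locally finite graphs, arXiv:1304.6642 (2013).
10. H. Lei, Y. Wang and Y. Zhao, Colorings breaking prescribed families of graph automorphisms, arXiv:2611.02762 (2026).
11. G. E. Reyes, Local definability theory, *Ann. Math. Logic* 1 (1970).
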